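# Selective inference with unknown variance and arbitrary mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-sample conditional inference after the LASSO or square-root LASSO has required either a known noise level or a correct selected model. We remove both requirements. We first determine exactly when the truncated $t$ test of Tian, Loftus and Taylor stays valid under an arbitrary mean, and give the sharp correction to its degrees of freedom. We then construct p-values that are valid in finite samples for every selection event, mean and variance. When the event is convex with probability $e^{-o(n)}$ and the squared misfit is $o(n\sigma^2)$, they asymptotically match the known-variance p-values, up to an arbitrarily small additive constant. This covers the LASSO with no incoherence or eigenvalue condition on the design, and the square-root LASSO after a vanishing perturbation of its tuning parameter. Lower bounds show that these conditions cannot be dropped.

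## 1. Introduction

We observe a fixed design $X\in\mathbb R^{n\times p}$ and a response

$$y\sim N(\mu,\sigma^2I),\qquad \mu\in\mathbb R^n,\quad \sigma>0. \tag{1.1}$$

After using $y$ to choose a set $E$ of columns, we want tests and confidence sets for the coefficients $X_E^\dagger\mu$ that are valid conditional on that choice.

Two finite-sample theories are available. If $\sigma$ is known, Lee et al. (2016) and Tibshirani et al. (2016) allow any $\mu$. If $\sigma$ is unknown, the truncated $t$ theorem of Tian, Loftus and Taylor (2015), henceforth TLT, requires $\mu\in\operatorname{col}(X_E)$. The latter assumption fails whenever selection misses a relevant variable. In this work neither assumption is made.

### 1.1 Model selection by the square-root LASSO

The square-root LASSO (Belloni et al., 2011) and the LASSO minimize, respectively,

$$\|y-X\beta\|+\lambda\|\beta\|_1\qquad\text{and}\qquad \tfrac12\|y-X\beta\|^2+\gamma\|\beta\|_1 .$$

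Each selects an active set $E$ and a sign vector $z$. We take the columns of $X$ to be in general position, so that solutions are unique (Tibshirani, 2013).

Let $S$ be a selection event of positive probability, and let $P$ be an orthogonal projection attached to it. For the rules above, $P$ projects onto $\operatorname{col}(X_E)$. Let $\mathcal R$ be the range of $I-P$, assume $\nu=\dim\mathcal R\ge2$, and write

$$r=(I-P)y,\qquad s=\|r\|,\qquad \omega=r/s,\qquad \mu_\perp=(I-P)\mu .$$

### 1.2 Selective inference

For a unit vector $\eta$ with $P\eta=\eta$, we test $H_0:\eta^T\mu=\theta$, and we put $u=\eta^Ty-\theta$. A p-value $\pi$ is *valid* if

$$\mathbb P_{\mu,\sigma}(\pi\le\alpha\mid S)\le\alpha$$

for all $\alpha\in(0,1)$ and all $(\mu,\sigma)$ in (1.1) that satisfy $H_0$.

Fithian, Sun and Taylor (2014) observed that the usual construction breaks down in this *saturated* model: conditioning on the sufficient statistics for the nuisance parameters leaves only two points. Later finite-sample tests with unknown variance therefore restrict the mean, as in Loftus and Taylor (2015), Lin, Tan and Li (2023) and McGough, Witten and Kessler (2025).

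The closest work for an unrestricted mean is Tibshirani et al. (2018). They plug in an overestimate of $\sigma$ and prove asymptotic conservativeness for fixed $p$. Gao, Bien and Witten (2020) use the same idea for clustering. The score thinning of Perry, Panigrahi and Witten (2026) also gives asymptotic guarantees for fixed $p$. We know of no earlier nontrivial finite-sample test after LASSO or square-root LASSO selection over the whole of (1.1).

### 1.3 Organization

Section 2 recalls the selection event. Section 3 extends the truncated $t$ theorem to arbitrary means (Theorem 2). It then constructs an upper confidence bound for $\sigma$ after any selection (Theorem 4), and from it our main test (Theorem 5). Section 4 applies these results and proves the lower bounds.

## 2. The square-root LASSO

Fix $(E,z)$ and put $w=(X_E^T)^\dagger z$. Let $\mathcal L$ be the convex set of pairs $(y,\gamma)$, $\gamma>0$, satisfying

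$$z_i(X_E^\dagger y)_i>\gamma z_i\{(X_E^TX_E)^{-1}z\}_i\quad(i\in E),\qquad |X_i^T(r+\gamma w)|<\gamma\quad(i\notin E). \tag{2.1}$$

**Lemma 1** (Lee et al., 2016; TLT). *Up to null sets, the LASSO selects $(E,z)$ if and only if $(y,\gamma)\in\mathcal L$. The square-root LASSO selects $(E,z)$ if and only if $\lambda\|w\|<1$ and $(y,\hat\gamma)\in\mathcal L$, where*

$$\hat\gamma=s/c,\qquad c=(\lambda^{-2}-\|w\|^2)^{1/2}.$$

*Proof.* The inequalities (2.1) are the KKT conditions of the LASSO, whose residual is then $r+\gamma w$. The KKT conditions of the square-root LASSO are the same, with $\gamma=\lambda\|r+\gamma w\|$. Since $r\perp w$, this equation says that $\gamma=s/c$. ∎

### 2.1 A first example

If $X$ has orthonormal columns, the inactive constraints read $c|X_i^T\omega|<1$. They are symmetric in $\omega$. A nonzero $\mu_\perp$ then multiplies the density of $s$ by an average of functions $\cosh(s\,\mu_\perp^T\omega/\sigma^2)$, which increases in $s$. So misspecification inflates the residual and makes the $t$ test conservative, as it does without selection.

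### 2.2 Characterization of the selection event

For a general design, Lemma 1 gives

$$S=\{(Py,s)\in A,\ \omega\in D\}, \tag{2.2}$$

where $A$ collects the active constraints and

$$D=\{\omega\in\mathcal R:\|\omega\|=1,\ |cX_i^T\omega+X_i^Tw|<1\text{ for all }i\notin E\}. \tag{2.3}$$

When $\mu_\perp=0$, the direction $\omega$ is ancillary and TLT can discard $D$. Otherwise $D$ matters. If it is lopsided, misspecification can shrink the residual.

## 3. The conditional law

### 3.1 Inference under quasi-affine constraints

Let $S$ have the form (2.2), for arbitrary Borel sets $A$ and $D$. This includes the quasi-affine constraints of TLT. Put

$$V=(P-\eta\eta^T)y,\qquad W=u^2+s^2,\qquad s(x)=\{W/(1+x^2)\}^{1/2}.$$

Given $(V,W)$, the ratio $u/s$ ranges over

$$\Omega=\big\{x\in\mathbb R:\big(V+\{\theta+xs(x)\}\eta,\ s(x)\big)\in A\big\}.$$

For $d>0$, let $F_d$ be the law on $\Omega$ with density proportional to $(1+x^2)^{-(d+1)/2}$, and set

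$$\pi_d=F_d\{x:|x|\ge|u|/s\}.$$

Thus $\pi_d$ refers $\sqrt d\,u/s$ to a truncated $t$ law on $d$ degrees of freedom. The theorem of TLT says that $\pi_\nu$ is uniform under $H_0$ when $\mu_\perp=0$.

Let $|D|$ be the normalized surface measure of $D$, let $\omega_D$ be uniform on $D$, and let $\bar\omega=\mathbb E\,\omega_D$. For $m\in\mathcal R$ define

$$\psi(m)=\log\mathbb E\,e^{m^T\omega_D},\qquad \kappa=\sup_m\{-m^T\nabla\psi(m)\},\qquad \Lambda=-\inf_m\psi(m).$$

**Theorem 2** (Truncated $t$ with arbitrary mean).

*(a) We have $0\le\kappa\le\Lambda\le\log(|D|/|D\cap -D|)$. Moreover, $\kappa=0$ if and only if $\bar\omega=0$.*

*(b) The p-value $\pi_d$ is valid whenever $0<d\le\nu-\kappa$. For each $d>\max(\nu-\kappa,0)$ there is an $A$ for which it is not valid.*

*(c) If $\Lambda<\infty$, then $e^\Lambda\pi_\nu$ is valid.*

*(d) Whatever $A$ is, $\pi_\nu$ is valid if and only if $\bar\omega=0$.*

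*Proof.* (a) Since $\psi$ is convex and $\psi(0)=0$, we have $m^T\nabla\psi(m)\ge\psi(m)\ge-\Lambda$. Restricting the expectation to $D\cap-D$ and using $\cosh\ge1$ gives the upper bound on $\Lambda$. If $\bar\omega=0$, then $\psi\ge0$ by Jensen's inequality. If $\bar\omega\neq0$, a small negative multiple $m$ of $\bar\omega=\nabla\psi(0)$ has $m^T\nabla\psi(m)<0$.

(b) Put $m=\mu_\perp/\sigma^2$. Under $H_0$, given $S$ and $V$, integrating out $\omega$ leaves $(u,s)$ with density proportional to

$$s^{\nu-1}e^{-W/2\sigma^2}e^{\psi(sm)}$$

on the set allowed by $A$. In polar coordinates, the law of $u/s$ given $(S,V,W)$ therefore has density with respect to $F_d$ proportional to $g(s(x))$, where

$$g(s)=s^{\nu-d}e^{\psi(sm)},\qquad \frac{d\log g}{d\log s}=\nu-d+(sm)^T\nabla\psi(sm). \tag{3.1}$$

Up to a null set, the rejection region $\{\pi_d\le\alpha\}$ has the form $\{x:s(x)\le s_\alpha\}$, and its $F_d$-probability is $\alpha$. If $d\le\nu-\kappa$, then $g$ is nondecreasing, so the true probability is at most $\alpha$.

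If $d>\nu-\kappa$, some $m$ makes $g$ strictly decreasing on an interval around $1$. Let $A$ restrict $s$ to that interval. Then the rejection probability exceeds $\alpha$ for almost every $(V,W)$.

(c) Take $d=\nu$ in (3.1). For $s'\le s$, convexity gives

$$\psi(s'm)\le\max\{0,\psi(sm)\}\le\psi(sm)+\Lambda .$$

Hence the $F_\nu$-average of $g$ over the rejection region is at most $e^\Lambda$ times its overall average. So $\mathbb P(\pi_\nu\le\alpha\mid S,V,W)\le e^\Lambda\alpha$.

(d) Sufficiency follows from (a) and (b). For necessity, put $\phi=1\{\pi_\nu\le\alpha\}$ and fix $P\mu$ and $\sigma$ under $H_0$. As a function of $m$, the rejection probability equals $\alpha$ at $m=0$. Its gradient there is

$$\operatorname{Cov}(\phi,r\mid S)=\operatorname{Cov}(\phi,s\mid S)\,\bar\omega,$$

because $\omega$ is then independent of $(Py,s)$ given $S$. Given $(S,V,W)$, the variable $\phi=1\{s\le s_\alpha\}$ has mean $\alpha$ and $s$ has no atoms. Therefore $\operatorname{Cov}(\phi,s\mid S)<0$. If $\bar\omega\ne0$, the gradient is nonzero and some $m$ violates the level. ∎

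So misspecification costs $\kappa$ degrees of freedom, and it costs nothing for orthogonal designs. However, $\kappa$ can be infinite. We next give a method that applies to every selection event.

### 3.2 Inference for $\sigma$

From now on $S$ may depend on auxiliary randomness independent of $y$. Put $h=\nu^{-1/2}$ and

$$f(x)=\exp(-\|x-\mu_\perp\|^2/2\sigma^2),\qquad x\in\mathcal R .$$

Let $\Xi$ be a random vector computed from $s$ and auxiliary randomness. A *window* is a set $K\subset\mathcal R$, determined by $(Py,\Xi)$, with two properties:

1. On $S$, every $x\in K$ has $\|x\|\le e^hs$.
2. For every $(\mu,\sigma)$, the law of $r$ given $(S,Py,\Xi)$ has density proportional to $f1_K$.

Every Borel set $S\subset\mathbb R^n$ of positive volume has a *standard window*. Draw $\zeta$ uniformly from $(0,h)$, put $\Xi=R=se^\zeta$, and take

$$K=\{x\in\mathcal R:\ Py+x\in S,\ Re^{-h}<\|x\|<R\}. \tag{3.2}$$

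Property 2 holds because the density of $\log R$ given $y$ is $h^{-1}1\{Re^{-h}<s<R\}$.

Given a window, draw $\tilde r$ uniformly from $K$ using fresh randomness. The idea is to push $r$ away from $\tilde r$ and check whether it stays in $K$. The move is the stretch move of Goodman and Weare (2010). Here it yields an e-value, that is, a nonnegative statistic with expectation at most one (Ramdas and Wang, 2024).

**Lemma 3.** *For every $\epsilon>0$ and every $(\mu,\sigma)$,*

$$\mathbb E\Big[(1+\epsilon)^\nu\exp\Big(-\frac{\epsilon\|r-\tilde r\|^2}{2\sigma^2}\Big)\,1\{r+\epsilon(r-\tilde r)\in K\}\ \Big|\ S\Big]\le1 .$$

*Proof.* Condition on $(S,Py,\Xi)$. Put $t=\epsilon/(1+\epsilon)$ and $x^+=x+\epsilon(x-\tilde x)$, so that $x=(1-t)x^++t\tilde x$. Expanding the squares gives

$$f(x)\exp(-\epsilon\|x-\tilde x\|^2/2\sigma^2)=f(x^+)^{1-t}f(\tilde x)^t .$$

For fixed $\tilde x$, the map $x\mapsto x^+$ has Jacobian $(1+\epsilon)^\nu$. Change variables and drop the constraint $x\in K$. The conditional expectation is then at most

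$$\frac{\int_Kf^{1-t}\int_Kf^t}{\operatorname{vol}(K)\int_Kf},$$

which is at most $1$ by Hölder's inequality. ∎

The statistic in Lemma 3 does not involve $\mu$, and it increases in $\sigma$. Fix $\delta\in(0,1)$. For integers $\ell\ge1$, put

$$r_\ell=r+\frac\ell\nu(r-\tilde r),\qquad c_\ell=\nu\log\Big(1+\frac\ell\nu\Big)-\log\frac{\ell(\ell+1)}\delta ,$$

and define

$$\hat\sigma_+^2=\inf\Big\{\frac{\ell}{c_\ell}\cdot\frac{\|r-\tilde r\|^2}{2\nu}:\ c_\ell>0,\ r_\ell\in K\Big\},\qquad \inf\emptyset=\infty. \tag{3.3}$$

To describe the accuracy of $\hat\sigma_+$, call a window *convexly lifted* if

$$K=\{x:(x,\|x\|)\in\mathcal K\}$$

for a convex set $\mathcal K\subset\mathcal R\times\mathbb R$ determined by $(Py,\Xi)$. Its *gap* is

$$G=\sup\{g\in[0,1]:(r,(1-g)s)\in\mathcal K\}.$$

For example, suppose $S=\{y:(y,s)\in\mathcal C\}$ with $\mathcal C$ convex. Then the standard window is convexly lifted, with $G=\min(G_S,\,1-e^{\zeta-h})$, where

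$$G_S=\sup\{g\in[0,1]:(y,(1-g)s)\in\mathcal C\}.$$

Consequently

$$\mathbb P(G\le g\mid S)\le2g\sqrt\nu+\mathbb P(G_S\le g\mid S). \tag{3.4}$$

If $S$ is itself convex, we may take $\mathcal C=S\times\mathbb R$, and then $G_S=1$.

**Theorem 4** (Upper bound for $\sigma$).

*(a) For every window and every $(\mu,\sigma)$, we have $\mathbb P(\hat\sigma_+<\sigma\mid S)\le\delta$.*

*(b) Suppose the window is convexly lifted. Put*

$$\Delta^2=\frac1\nu\log\frac{\nu}{\mathbb P(S)},\qquad b=\frac{\|\mu_\perp\|}{\sigma\sqrt\nu},$$

*and assume $b\le1$. There is an absolute constant $C$ such that, for every integer $\ell\ge C\log(2\ell/\delta)$,*

$$\mathbb P\Big[\log\frac{\hat\sigma_+}\sigma>C\Big\{\Delta+b+\frac{\log(2\ell/\delta)}\ell\Big\}\ \Big|\ S\Big]\le C\ell\Delta+\mathbb P\Big(G\le\frac{6\ell}\nu\ \Big|\ S\Big).$$

For convex $S$ and fixed $\delta$, taking $\ell$ of order $1/\Delta$ gives $\hat\sigma_+/\sigma\le1+O_P\{b+\Delta\log(1/\Delta)\}$ as $\Delta,b\to0$.

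*Proof.* (a) If $\hat\sigma_+<\sigma$, then for some $\ell$ the statistic of Lemma 3 with $\epsilon=\ell/\nu$ exceeds $\ell(\ell+1)/\delta$. By Markov's inequality, this has probability at most $\sum_\ell\delta/\{\ell(\ell+1)\}=\delta$.

(b) Rescale so that $\sigma=1$. Put $\epsilon=\ell/\nu$, $t=\epsilon/(1+\epsilon)$ and

$$T(x)=(1-t)x+t\tilde r,$$

so that $T(r_\ell)=r$. We may assume that $\ell\Delta$ is below a small absolute constant. Then $\nu$ is large, and $h$, $\epsilon$ and $1/\nu$ are all at most $\Delta$. Implied constants below are absolute.

*Step 1: concentration.* Extend $\tilde r$ off $S$ by the same recipe, setting it to zero where the recipe is undefined. It is a function of $(Py,s)$ and auxiliary randomness.

Write $\xi=r-\mu_\perp=\xi_1e+\xi'$, where $e\in\mathcal R$ is a unit vector with $\mu_\perp=\|\mu_\perp\|e$, and $\xi'\perp e$. Since $s$ depends only on $\xi_1$ and $\|\xi'\|$, the direction of $\xi'$ is uniform and independent of $\tilde r$ before conditioning on $S$. By the standard chi-squared, Gaussian and spherical tail bounds, each of

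$$\big|\|\xi\|^2-\nu\big|\le4\Delta\nu,\qquad |\xi_1|\le2\Delta\sqrt\nu,\qquad |\xi'^T\tilde r|\le4\Delta\|\xi'\|\|\tilde r\|$$

fails with probability at most $2e^{-2\nu\Delta^2}$.

As $\mathbb P(S)=\nu e^{-\nu\Delta^2}$, all three hold with conditional probability at least $1-6/\nu$. When they hold on $S$, we have $s^2=\nu\{1+b^2+O(\Delta)\}$ and $\|\tilde r\|\le e^hs$. It follows that $\xi^T\tilde r=O(\nu\Delta)$, and hence

$$\xi^T(r-\tilde r)=\nu\{1+O(\Delta)\},\qquad \|r-\tilde r\|^2\le2\nu\{1+O(b+\Delta)\}. \tag{3.5}$$

*Step 2: contraction stays in the window.* Suppose $G>6\epsilon$. Then $\mathcal K$ contains $(\tilde r,\|\tilde r\|)$, and it contains $(r,s')$ for all $s'\in[(1-6\epsilon)s,s]$. By convexity it contains $(T(r),s'')$ for all $s''$ in an interval of length $6ts$ whose right endpoint is $(1-t)s+t\|\tilde r\|$.

By the triangle inequality, $\|T(r)\|$ lies below that endpoint by at most $2t\|\tilde r\|\le6ts$. Hence $T(r)\in K$.

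*Step 3: expansion usually stays in the window.* We have $r_\ell\in K$ if and only if $r\in T(K)$. Conditioning on $(S,Py,\Xi,\tilde r)$ and changing variables by $T$ gives

$$\mathbb P(r_\ell\in K\mid S)=\mathbb E\Big[1\{T(r)\in K\}\,(1-t)^\nu\,\frac{f(T(r))}{f(r)}\ \Big|\ S\Big].$$

On (3.5), the logarithm of the last two factors is

$$-\nu\log(1+\epsilon)+t\,\xi^T(r-\tilde r)-\tfrac12t^2\|r-\tilde r\|^2\ \ge\ -O(\ell\Delta).$$

Steps 1 and 2 now give

$$\mathbb P(r_\ell\notin K\mid S)\le O(\ell\Delta)+\mathbb P(G\le6\epsilon\mid S).$$

Finally, $c_\ell/\ell\ge1-\epsilon/2-2\log(2\ell/\delta)/\ell$. When $r_\ell\in K$ and (3.5) holds, substituting into (3.3) gives the claimed bound. ∎

### 3.3 Inference for $\eta^T\mu$

Hold fixed any auxiliary randomness used in selection, and put $J=\{x:y+(x-u)\eta\in S\}$. The known-variance truncated Gaussian p-value is

$$\pi(\sigma)=\frac{\int_{J\cap\{|x|\ge|u|\}}e^{-x^2/2\sigma^2}\,dx}{\int_Je^{-x^2/2\sigma^2}\,dx},\qquad \pi(\infty)=1 .$$

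When $J$ lies on one side of zero, this is the usual one-sided p-value. Using the device of Berger and Boos (1994), define

$$\pi_+=\min\{1,\ \pi(\hat\sigma_+)+\delta\}.$$

**Theorem 5** (Unknown mean and variance). *For every selection event and window, $\pi_+$ is valid. If $J$ is an interval, then*

$$\pi_+\le\pi(\sigma)+\delta+2\max\{0,\log(\hat\sigma_+/\sigma)\}. \tag{3.6}$$

*Proof.* Under $H_0$, given $S$, $(I-\eta\eta^T)y$ and the selection randomness, $u$ is $N(0,\sigma^2)$ truncated to $J$. So $\pi(\sigma)$ is uniform.

By monotone likelihood ratio in $|x|$, the function $\pi(\cdot)$ is nondecreasing. For $\delta\le\alpha<1$, the event $\pi_+\le\alpha$ therefore implies $\hat\sigma_+<\sigma$ or $\pi(\sigma)\le\alpha-\delta$. Theorem 4(a) gives validity. For $\alpha<\delta$ the test never rejects.

Now let $J$ be an interval. Let $x_0$ be the point of its closure nearest to zero, and put $H(x)=(x^2-x_0^2)/2\sigma^2\ge0$. Convexity gives $H(x)\le H'(x)(x-x_0)$. Integration by parts gives

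$$\int_JH'(x)(x-x_0)e^{-H}\,dx\le\int_Je^{-H}\,dx .$$

So $\mathbb EH\le1$ under the truncated Gaussian law. Hence

$$\frac{\partial\pi}{\partial\log\sigma}=2\operatorname{Cov}(1\{|x|\ge|u|\},H)\le2,$$

and integrating proves (3.6). ∎

The set $\{\theta:\pi_+>\alpha\}$ thus has conditional coverage at least $1-\alpha$. The same $\hat\sigma_+$ serves every $\eta$ and $\theta$. If $S=\{(y,s)\in\mathcal C\}$ with $\mathcal C$ convex, then $J$ is an interval, because moving along $\eta$ leaves $s$ unchanged.

## 4. Applications

Validity in Theorem 5 needs nothing beyond (1.1). The assumptions in this section concern power only. Throughout, $\delta$ is fixed and may be arbitrarily small.

### 4.1 Comparison with known variance

**Corollary 6.** *Let $n\to\infty$. Suppose that, with probability tending to one, the selected model belongs to a fixed list of $N$ models, where $\log N=o(n)$. Suppose each has $\nu\ge n/2$, a convexly lifted window, and interval slices $J$. Assume that, for the selected model,*

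$$\|\mu_\perp\|^2=o_P(n\sigma^2),\qquad nG\to\infty\ \text{in probability}.$$

*Then*

$$\sup_{\eta,\theta}\{\pi_+-\pi(\sigma)\}\le\delta+o_P(1). \tag{4.1}$$

*For convex selection events with standard windows, the conditions on the window, $J$ and $G$ hold automatically.*

*Proof.* Listed models of probability below $1/(nN)$ have total probability at most $1/n$. The others satisfy $\Delta^2\le2\log(n^2N)/n\to0$. Choose $b_n\to0$ such that the selected model has $b\le b_n$ with probability tending to one.

Fix a large $\ell$ and average Theorem 4(b) over the models that meet both bounds. This gives

$$\mathbb P\{\log(\hat\sigma_+/\sigma)>2C\log(2\ell/\delta)/\ell\}\le o(1)+\mathbb P(G\le12\ell/n)\to0 .$$

Let $\ell\to\infty$ and apply (3.6). The last assertion follows from (3.4). ∎

The LASSO has convex selection events, and at most $(2ep/k)^k$ signed models of size at most $k$. Also $\|\mu_\perp\|\le\|\mu-X\hat\beta\|$ for the selected model. So (4.1) holds for any design, provided

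$$\mathbb P(|\hat E|\le k)\to1,\qquad k\log(ep/k)=o(n),\qquad \|\mu-X\hat\beta\|^2=o_P(n\sigma^2), \tag{4.2}$$

for some $1\le k\le p$. Screening and correct specification are not required.

The corollary also covers $k$ steps of forward stepwise regression when $k\log(2p)=o(n)$ and the squared misfit is $o_P(n\sigma^2)$. There we condition on the order and signs of entry, which gives convex events (Tibshirani et al., 2016).

### 4.2 The square-root LASSO

By Lemma 1, the square-root LASSO has $S=\{(y,s)\in\mathcal C\}$ with $\mathcal C=\{(y,s'):(y,s'/c)\in\mathcal L\}$ convex. Here $G_S$ is the relative distance from $\hat\gamma$ to the next knot below it on the LASSO path. Thus (4.1) holds under (4.2) whenever $nG_S\to\infty$ in probability. A vanishing perturbation of $\lambda$ removes this last condition.

**Corollary 7.** *Run the square-root LASSO at $\lambda=\lambda_0e^{\zeta'}$, where $\zeta'$ is uniform on $(0,n^{-1/2})$ and independent of $y$. Let $S=\{(\hat E,\hat z)=(E,z)\}$, without conditioning on $\zeta'$. There is an explicit window for which $\pi_+$ is valid and (4.2) implies (4.1), for any design.*

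*Proof.* Given $\hat\gamma=s/c$, define

$$\lambda(s)=\frac{\hat\gamma}{(s^2+\hat\gamma^2\|w\|^2)^{1/2}},\qquad \rho(s)=\frac{s^2}{s^2+\hat\gamma^2\|w\|^2}.$$

For fixed $y$, we have $\lambda=\lambda(s)$ and $d\log\lambda/d\log\hat\gamma=\rho(s)$. Draw $U$ uniformly from $(0,1)$, take $R=se^\zeta$ as before, and put

$$\Xi=(\log\hat\gamma,\ U\rho(s),\ \log R).$$

The factor $1/\rho(s)$ in the density of $\Xi_2$ cancels the Jacobian $\rho(s)$. So, on $S$, the density of $\Xi$ given $y$ is a constant times the indicator of

$$(y,\hat\gamma)\in\mathcal L,\qquad \lambda_0<\lambda(s)<\lambda_0e^{1/\sqrt n},\qquad \rho(s)>\Xi_2,\qquad Re^{-h}<s<R .$$

The functions $\lambda(\cdot)$ and $\rho(\cdot)$ are monotone, so the last three conditions restrict $s$ to an interval $(s_1,s_2)$. Therefore

$$\mathcal K=\{x\in\mathcal R:(Py+x,\hat\gamma)\in\mathcal L\}\times(s_1,s_2)$$

defines a convexly lifted window. Given $\lambda$, the slice $J$ is an interval.

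Replacing $s$ by $(1-g)s$ multiplies $\lambda(s)$ by at most $(1-g)^{-1}$, and multiplies $\rho(s)$ by at least $(1-g)^2$. Hence $G\le g$ forces one of

$$\zeta'\ge n^{-1/2}+\log(1-g),\qquad U\ge(1-g)^2,\qquad \zeta\ge h+\log(1-g).$$

Their total unconditional probability is $O(g\sqrt n)$. So $nG\to\infty$ in probability, and Corollary 6 applies. ∎

### 4.3 Limits of selective inference

Now fix $n$, $X$, $\lambda$ and a square-root LASSO event $S$. We test $(X_E^\dagger\mu)_j=0$ at level $\alpha\in(0,1)$. Consider alternatives in which the selected model is correct and all its coefficients are large:

$$\Theta_B=\{(X_E\beta,\sigma):z_i\beta_i\ge B\sigma\text{ for all }i\in E\}.$$

For a test $\phi$, define its limiting power

$$\operatorname{pow}(\phi)=\lim_{B\to\infty}\ \inf_{\Theta_B}\mathbb E(\phi\mid S).$$

**Theorem 8.**

*(a) If $D$ lies in no closed hemisphere, then $\Lambda<\infty$, and the valid test $1\{e^\Lambda\pi_\nu\le\alpha\}$ has limiting power one.*

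*(b) Suppose $0<a_0\le v^T\omega\le a_1$ on $D$ for some $v\in\mathcal R$. Then every valid level-$\alpha$ test has*

$$\operatorname{pow}(\phi)<1\qquad\text{and}\qquad\operatorname{pow}(\phi)\le(a_1/a_0)^\nu\alpha .$$

*Moreover, the uncorrected test $1\{\pi_\nu\le\alpha\}$ has worst-case selective size one.*

By (2.3), case (b) occurs whenever $|X_i^Tw|>1$ for some $i\notin E$. This is strict failure, at the selected model, of the irrepresentable condition of Zhao and Yu (2006).

*Proof.* We first show that $\pi_\nu\to0$ as

$$M=\min_{i\in E}z_i(X_E^\dagger y)_i/s\to\infty .$$

A point $(u',s')$ on the circle $u'^2+s'^2=W$, with $u'$ of the same sign as $u$, satisfies $|u'-u|\le\max(s,s')$. Also $|u|$ is at least a constant times $Ms$. So there is $c_0=c_0(X,E,z,\lambda)>0$ such that, for large $M$, the active constraints hold along the whole arc $s'\le c_0Ms$.

On each half of the circle, $F_\nu$ gives $s'$ a density proportional to $s'^{\nu-1}(W-s'^2)^{-1/2}$ where the constraints hold. The second factor is increasing, so $\pi_\nu\le2(c_0M)^{-\nu}$.

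(a) The set $D$ is open, so $\mathbb P(m^T\omega_D>0)>0$ for every unit vector $m\in\mathcal R$. By lower semicontinuity and compactness, this probability is bounded away from zero. Hence $\Lambda<\infty$. As $B\to\infty$, uniformly over $\Theta_B$, we have $\mathbb P(S)\to|D|$ and $M\to\infty$ in probability. The claim follows.

(b) Let $\Gamma$ be $N(0,P)$ conditioned on $z_i(X_E^\dagger g)_i>0$ for all $i\in E$. Let $\mathbb Q_0$ and $\mathbb Q_1$ be the laws on $\mathcal R$ with densities proportional to

$$e^{-v^Tr}1_D(\omega)\qquad\text{and}\qquad e^{-a_1s}1_D(\omega).$$

We show that, as $L\to\infty$, the law of $(Py/L,r)$ given $S$ approaches $\Gamma\otimes\mathbb Q_0$ under suitable nulls, and $\Gamma\otimes\mathbb Q_1$ under a mixture of alternatives.

For the nulls, take $\sigma=L$ and $\mu=-L^2v$. The conditional density of $(g,r)=(Py/L,r)$ is proportional to

$$\exp(-\|g\|^2/2-s^2/2L^2-v^Tr)\ 1\{(Lg,s)\in A\}\,1_D(\omega).$$

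By dominated convergence, the law tends to $\Gamma\otimes\mathbb Q_0$ in total variation. In particular $M\to\infty$ in probability, which proves the statement about size.

For the alternatives, draw $g\sim\Gamma$ and $\sigma\sim\chi_{\nu+1}/a_1$ independently, put $\mu=Lg$, and then draw $y$ from $\mathbb P_{\mu,\sigma}(\cdot\mid S)$. For every $B$, the prior probability of $\Theta_B$ tends to one. For fixed $(g,\sigma)$, the active constraints hold with probability tending to one. Up to $o(1)$ in total variation, we may therefore condition on $\omega\in D$ alone.

Then $s$ is distributed as $\chi_{\nu+1}\chi_\nu/a_1$, with independent factors. By the duplication formula for the gamma function, this is the gamma law with shape $\nu$ and rate $a_1$. So $r\sim\mathbb Q_1$. Also $Py/L$ is $g$ plus a vanishing perturbation independent of $g$. Continuity of translation in $L^1$ gives convergence to $\Gamma\otimes\mathbb Q_1$ in total variation.

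Integrating over $s$ shows that the ratio of the two normalizing constants is $\mathbb E\{(a_1/v^T\omega_D)^\nu\}$. Hence

$$0<\frac{d\mathbb Q_1}{d\mathbb Q_0}=\mathbb E\Big\{\Big(\frac{a_1}{v^T\omega_D}\Big)^\nu\Big\}\,e^{-s(a_1-v^T\omega)}\le\Big(\frac{a_1}{a_0}\Big)^\nu .$$

A valid test has mean at most $\alpha+o(1)$ under $\Gamma\otimes\mathbb Q_0$. The upper bound on the likelihood ratio gives $\operatorname{pow}(\phi)\le(a_1/a_0)^\nu\alpha$. Its positivity gives $\mathbb Q_0\ll\mathbb Q_1$, and hence $\operatorname{pow}(\phi)<1$. ∎

The next three remarks show that no method can dispense with the conditions of Theorem 4(b).

**Remark 9** (The gap). Take the unit vectors

$$X_1=e_1,\quad X_2=e_2,\quad X_3=\tfrac13(2e_1+2e_2-e_3),\quad X_4=-n^{-2}(e_1+e_2)+(1-2n^{-4})^{1/2}e_3 .$$

Let $E=\{1,2\}$, $z=(1,1)$ and $\lambda=(n+2)^{-1/2}$. Then $c=\sqrt n$, and for large $n$,

$$D=\{1<\sqrt n\,e_3^T\omega<a\},\qquad a=\frac{1+2n^{-2}}{(1-2n^{-4})^{1/2}} .$$

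Let $B_n\to\infty$. On $\Theta_{B_n}$ we have $b=0$ and $\mathbb P(S)\asymp n^{-2}$, so $\Delta\to0$. The known-variance test has power tending to one there. But $a^\nu\to1$, so by Theorem 8(b) every valid test has power at most $\alpha+o(1)$ somewhere in $\Theta_{B_n}$.

**Remark 10** (The selection probability). Take $P=\eta\eta^T$, $\theta=0$ and the convex event $S=\{s^2\le a\nu\}$ with $0<a<1$. When $\sigma=1$ and $\mu_\perp=0$, we have $\Delta^2\to(a-1-\log a)/2$. This is arbitrarily small for $a$ near one.

Compare the null $(\mu,\sigma)=(0,L)$ with the alternatives $(m\eta,1)$, where $m\sim N(0,L^2-1)$. Only the law of

$$x=-\tfrac\nu2\log(s^2/a\nu)$$

differs between them. Under the null it tends to $\operatorname{Exp}(1)$ as $L\to\infty$. Under the alternatives its density is proportional to $\exp(-x-a\nu e^{-2x/\nu}/2)$ on $x\ge0$.

The ratio of this density to that of $\operatorname{Exp}(1)$ increases, and its ratio to that of the exponential law with rate $1-a$ decreases. By the Neyman–Pearson lemma, every valid test has average power at most $\alpha^{1-a}+o(1)$ as $L\to\infty$. The known-variance test has average power tending to one. So, for general convex events, $\mathbb P(S)=e^{-o(n)}$ cannot be weakened to $\mathbb P(S)\ge e^{-\varepsilon n}$ for any fixed $\varepsilon>0$.

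**Remark 11** (The misfit). Without selection, averaging (1.1) over $\mu\sim N(0,b^2\sigma^2I)$ gives $N(0,(1+b^2)\sigma^2I)$. Any valid upper bound is therefore at least $\sigma(1+b^2)^{1/2}$ with average probability at least $1-\delta$. Consistency for $\sigma$ requires $b\to0$.

### 4.4 Scope

All results assume Gaussian errors. Computing $\hat\sigma_+$ requires one uniform draw from $K$. A sampler with total variation error $\varepsilon$ raises the level by at most $\varepsilon$, and we have not studied its cost. Theorem 8 leaves open the boundary case in which $D$ lies in a closed hemisphere but its closure lies in no open one.

## References

- Belloni, A., Chernozhukov, V. and Wang, L. (2011). Square-root lasso: pivotal recovery of sparse signals via conic programming. *Biometrika* 98.
- Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* 89.
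- Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.
- Gao, L. L., Bien, J. and Witten, D. (2020). Selective inference for hierarchical clustering. arXiv:2012.02936.
- Goodman, J. and Weare, J. (2010). Ensemble samplers with affine invariance. *Commun. Appl. Math. Comput. Sci.* 5.
- Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. *Ann. Statist.* 44.
- Lin, H., Tan, X. and Li, M. (2023). Valid inference for regression with best subset selection. arXiv:2311.13768.
- Loftus, J. R. and Taylor, J. E. (2015). Selective inference in regression models with groups of variables. arXiv:1511.01478.
- McGough, O., Witten, D. and Kessler, D. (2025). Valid F-screening in linear regression. arXiv:2505.23113.
- Perry, R., Panigrahi, S. and Witten, D. (2026). Post-selection inference for penalized M-estimators via score thinning. arXiv:2601.13514.
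- Ramdas, A. and Wang, R. (2024). Hypothesis testing with e-values. arXiv:2410.23614.
- Tian, X., Loftus, J. R. and Taylor, J. E. (2015). Selective inference with unknown variance via the square-root LASSO. arXiv:1504.08031.
- Tibshirani, R. J. (2013). The lasso problem and uniqueness. *Electron. J. Statist.* 7.
- Tibshirani, R. J., Rinaldo, A., Tibshirani, R. and Wasserman, L. (2018). Uniform asymptotic inference and the bootstrap after model selection. *Ann. Statist.* 46.
- Tibshirani, R. J., Taylor, J., Lockhart, R. and Tibshirani, R. (2016). Exact post-selection inference for sequential regression procedures. *J. Amer. Statist. Assoc.* 111.
- Zhao, P. and Yu, B. (2006). On model selection consistency of Lasso. *J. Mach. Learn. Res.* 7.
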